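# Coincidences and Sign-Balance for Posets of Small Height

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Write $e(P)$ for the number of linear extensions of a finite poset $P$. We regard a linear extension as a word listing the elements of $P$ in an order compatible with $P$. The *height* of $P$ is the largest number of elements in a chain. A *bipartite poset of type* $(a,b)$ consists of $a$ *bottoms* and $b$ *tops*, with every strict relation placing a bottom below a top. A bottom is *universal* if it lies below every top, and a top is *universal* if it lies above every bottom.

Brightwell and Winkler [2] proved that computing $e(P)$ is #P-complete, and Dittmer and Pak [4] proved the same for posets of height two. Such results do not determine how hard it is to decide whether two counts are *equal*. Chan and Pak [3] call this the *coincidence problem*. They showed that for posets of dimension two it is not in the polynomial hierarchy PH unless PH collapses, and they singled out height two as an open case [3, §1.2]. Their method requires a small object having any prescribed count. For height two it is not even known that all large integers occur as counts (see [3, Conj. 5.17] and [9]).

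We settle the open case by prescribing the *difference* of two counts. Recall from [5] that GapP is the class of differences of two #P functions. A language is in $\mathrm{C_=P}$ if it is the set where some GapP function vanishes, and in PP if it is the set where some GapP function is positive. Completeness always refers to polynomial-time many-one reductions.

**1.1 Theorem.** *Let $F\in\mathrm{GapP}$. From an input $\xi$ one can construct in polynomial time two bipartite posets $P,Q$ of the same type $(a,b)$ and a rational number $\kappa>0$ such that*
$$e(P)-e(Q)=\kappa F(\xi).$$
*Moreover, $a$ and $b$ are odd, and in each poset more than half of the bottoms and more than half of the tops are universal.*

**1.2 Corollary.** *For posets of height two, deciding whether $e(P)=e(Q)$ is $\mathrm{C_=P}$-complete, and deciding whether $e(P)>e(Q)$ is PP-complete. Neither problem is in PH unless PH collapses.*

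**Proof.** Since $e(P)-e(Q)$ is a GapP function, the problems lie in the stated classes. They are hard by Theorem 1.1. If either is in PH, then $\mathrm{C_=P}\subseteq\Sigma_k^p$ for some $k$, because $\mathrm{C_=P}\subseteq \mathrm{PP}$. A nondeterministic machine can guess the answers to #P queries and verify them with a $\mathrm{C_=P}$ oracle. Toda's theorem [13] therefore gives
$$\mathrm{PH}\subseteq \mathrm{P}^{\#\mathrm P}\subseteq\mathrm{NP}^{\mathrm{C_=P}}\subseteq\Sigma_{k+1}^p.\qquad\Box$$

Theorem 1.1 also applies to *sign-balanced* posets, those with equally many even and odd linear extensions. Stachowiak [10] showed that the imbalance between the two numbers is #P-hard to compute, already in height two. Soukup [9] showed that in height two its vanishing can nevertheless be tested in polynomial time, and he conjectured that the absolute value of the imbalance is not in #P. In Section 4 we prove that testing sign-balance is $\mathrm{C_=P}$-complete in height three. It follows that Soukup's conjecture holds unless PH collapses.

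The following observation allows us to perform addition inside a single bipartite poset.

**1.3 Proposition.** *Let $x_1,\dots,x_K$ be distinct bottoms and $t_1,\dots,t_K$ distinct tops of a bipartite poset $B$, with $x_c<t_d$ for all $c,d$. For $E\subseteq\{1,\dots,K\}$, let $B_E$ be obtained by deleting the relations $x_c<t_c$, $c\in E$. Let $W_c$ count the linear extensions of $B_{\{c\}}$ in which $t_c$ precedes $x_c$. Then*
$$e(B_E)=e(B)+\sum_{c\in E}W_c.$$

**Proof.** Suppose $t_c$ precedes $x_c$ in a linear extension of $B_E$. For each $d\ne c$, the elements $x_d,t_c,x_c,t_d$ then occur in this order. Thus at most one deleted relation is violated. There are $e(B)$ extensions violating none, and $W_c$ violating $x_c<t_c$. $\Box$

We call the pair $x_c,t_c$ a *switch*. In Section 2 we write an arbitrary GapP function as a linear combination of numbers $e(R)$, with $R$ bipartite. The coefficients can be exponentially large, while only polynomially many switches are available. In Section 3 we overcome this by making each switch contribute a unit fraction of a fixed multiple of some $e(R)$.

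## 2. Exact covers.

A *covering instance* is a list $C_1,\dots,C_m$ of 7-element subsets of a $7n$-element set $U$, where $m\ge n\ge1$. An *exact cover* is a choice of $n$ indices whose sets partition $U$. Let $\chi$ denote the number of exact covers. The next lemma is standard, and we include its proof for completeness.

**2.1 Lemma.** *Let $F\in\mathrm{GapP}$. From $\xi$ one can construct in polynomial time a covering instance and an integer $T$ such that $F(\xi)=\chi-T$.*

**Proof.** Write $F=f-g$ with $f,g\in\#\mathrm P$, where $g$ counts accepted strings of some polynomial length $\ell$. Put $T=2^\ell$. Then $F+T=f+(2^\ell-g)$ is in #P. By the parsimonious Cook–Levin theorem, it counts the solutions of a system of Boolean clauses with at most three literals each.

We may regard these as $n$ constraints, each involving exactly three distinct variables and each satisfiable by itself, such that every variable occurs. To arrange this, enlarge the scopes of short clauses and add vacuous constraints. If there are fewer than three variables, first add variables fixed by unit clauses.

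Number the occurrences of each variable $z$ cyclically. Let $U$ have one element for each constraint and two elements $(z,j,0),(z,j,1)$ for each occurrence $(z,j)$. For each constraint and each satisfying assignment of its three variables, form a set as follows. It contains the element of the constraint. For each of the three occurrences $(z,j)$, with assigned value $\eta$, it also contains $(z,j,\eta)$ and $(z,j-1,1-\eta)$.

An exact cover chooses one set for each constraint. Such a choice covers both $(z,j,0)$ and $(z,j,1)$ if and only if occurrences $j$ and $j+1$ of $z$ receive the same value. Hence exact covers correspond bijectively to solutions. $\Box$

Fix a covering instance, and set $s=m(7n+1)$. Given $a>m$ and nonnegative integers $M,q$ with $M+7nq\le b$, define a bipartite poset $R(M,q)$ of type $(a,b)$ as follows. There are $m$ *set bottoms*, corresponding to $C_1,\dots,C_m$, and the other $a-m$ bottoms are universal. The tops are of three kinds:

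- for each $u\in U$, there are $q$ tops lying above just those set bottoms whose sets contain $u$;
- there are $M$ tops lying above all set bottoms;
- the remaining tops lie above no set bottom.

Arenas, Schild and Subercaseaux [1, §4] reduced counting exact covers to counting linear extensions in height two. They replicate the elements of $U$, apply the hook length formula, and interpolate over a common denominator. The rest of this section is a variant of their argument. We need the second parameter $M$ because all our posets must have the same type, and we need to keep track of the coefficients.

For $0\le k\le m$, define the rational function
$$S_k(M,q)=\sum_{i_1,\dots,i_k}\ \prod_{j=1}^k\frac1{j+M+q\,|C_{i_1}\cup\dots\cup C_{i_j}|},$$
summed over sequences of distinct indices. Set
$$\gamma_k=\frac{(a-k-1)!}{(a-m-1)!}\cdot\frac{(b+k)!}{b!},\qquad \Phi(M,q)=\sum_{k=0}^m\gamma_kS_k(M,q).$$
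Each $\gamma_k$ is a positive integer, at most $(a+b)^m$.

**2.2 Lemma.** *We have $e(R(M,q))=(a-m)!\,b!\,\Phi(M,q)$.*

**Proof.** Fix the relative order of the bottoms, and list them from last to first. Let $\tau_j$ be the number of tops lying above at least one of the first $j$ bottoms in the list. Once this order is imposed, each top covers only its latest lower neighbor, so we obtain a rooted forest. By the hook length formula for forests [6, §5.1.4, Exer. 20], it has
$$\frac{(a+b)!}{\prod_{j=1}^a(j+\tau_j)}$$
linear extensions.

Suppose the list begins with the set bottoms $i_1,\dots,i_k$, followed by a universal bottom. Then $\tau_j=M+q|C_{i_1}\cup\dots\cup C_{i_j}|$ for $j\le k$, and $\tau_j=b$ for $j>k$. There are $(a-m)(a-k-1)!$ such lists for given $i_1,\dots,i_k$. Hence
$$e(R(M,q))=(a-m)\sum_{k=0}^m(a-k-1)!\,(b+k)!\,S_k(M,q),$$
which is the desired formula. $\Box$

**2.3 Proposition.** *Suppose that $M_0\ge0$, $b\ge M_0+s(7n+1)$, $\sigma\ge s$ and $|T|\le2^\sigma$. Put $N=a+b$. In time polynomial in $\sigma$ and $N$, one can compute a positive integer $\Lambda$ and integers $z_{vq}$, $0\le v,q\le s$, such that*
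$$\sum_{v,q}z_{vq}\,e(R(M_0+v,q))=\Lambda\,(a-m)!\,b!\,(\chi-T).\tag{1}$$
*Each $z_{vq}$ has $O(\sigma^3\log N)$ bits, with an absolute implied constant.*

**Proof.** We first recover $\chi$ from a pole of $\Phi(0,q)$. At $q=-1/7$, the factor $j+q|C_{i_1}\cup\dots\cup C_{i_j}|$ vanishes if and only if the $j$ sets are pairwise disjoint. Thus a term of $S_k(0,q)$ has a pole of order at most $n$. The order equals $n$ exactly when $k\ge n$ and the first $n$ indices form an exact cover. Such a term is
$$\frac1{n!\,(1+7q)^n}\prod_{j=n+1}^k\frac1{j+7nq},$$
and there are $\chi\,n!\,(m-n)!/(m-k)!$ of them. Therefore
$$\lim_{q\to-1/7}(1+7q)^n\Phi(0,q)=\chi\Gamma,\qquad \Gamma=\sum_{k=n}^m\binom{m-n}{k-n}\gamma_k>0.\tag{2}$$

Now let
$$\Delta(M,q)=\prod_{j=1}^m\prod_{t=0}^{7n}(j+M+qt).$$
Then $\Psi=\Delta\Phi$ is a polynomial of degree at most $s$ in each variable. The factors of $\Delta(0,q)$ that vanish at $q=-1/7$ are the $n$ factors with $t=7j$. So (2) gives $\Psi(0,-1/7)=\chi\Gamma\Delta_0$, where
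$$\Delta_0=n!\prod_{\substack{1\le j\le m,\ 0\le t\le 7n\\ t\ne7j}}\left(j-\frac t7\right)\ne0.$$
Lagrange interpolation in both variables yields $\chi=\sum_{v,q}c_{vq}\Phi(M_0+v,q)$, with
$$c_{vq}=\frac{\Delta(M_0+v,q)}{\Gamma\Delta_0}\prod_{\substack{0\le i\le s\\ i\ne v}}\frac{-M_0-i}{v-i}\prod_{\substack{0\le i\le s\\ i\ne q}}\frac{-1/7-i}{q-i}.$$
The number
$$\Phi(M_0,0)=\sum_{k=0}^m\gamma_k\,\frac{m!}{(m-k)!}\cdot\frac{M_0!}{(M_0+k)!}$$
is positive and easy to compute. Subtracting $T/\Phi(M_0,0)$ from $c_{00}$ changes the value of the linear combination to $\chi-T$.

These formulas show that all $(s+1)^2$ coefficients have numerators and denominators with $O(\sigma\log N)$ bits. Let $\Lambda$ be the product of the denominators, set $z_{vq}=\Lambda c_{vq}$, and apply Lemma 2.2. $\Box$

## 3. Switches.

We begin by expressing large coefficients in terms of unit fractions. For an integer $D\ge7$, let $L=\operatorname{lcm}(1,\dots,D)$. We will use the bound $L\ge2^D$ of Nair [7].

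**3.1 Lemma.** *Let $z$ be an integer with $|z|\le L$. In time polynomial in $D$, one can find a list of at most $36D^3$ pairs $(\varepsilon,j)$, with $\varepsilon=\pm1$ and $j$ an integer satisfying $2D<j\le3D$, such that*
$$\sum\varepsilon=0,\qquad\sum\frac\varepsilon j=\frac zL.$$

**Proof.** By partial fractions,
$$\frac zL=r+\sum_\theta\frac{r_\theta}{\theta},$$
where $\theta$ runs over the maximal prime powers dividing $L$, $0\le r_\theta<\theta$, and $r$ is an integer with $|r|\le D+1$. Each $\theta\le D$ has a multiple $j$ in $(2D,3D]$, so $r_\theta/\theta$ is a sum of fewer than $3D$ copies of $1/j$. The integer $r$ is a sum of $|r|(2D+1)$ copies of $\pm1/(2D+1)$. This represents $z/L$ with at most $6D^2$ terms.

It remains to balance the signs. Take $2D+2$ copies of $1/(2D+2)$ and $2D+1$ copies of $-1/(2D+1)$. These are at most $5D$ terms, their sum is 0, and their signs add to 1. Append at most $6D^2$ copies of this collection or of its negative. $\Box$

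We now construct the posets of Theorem 1.1. Take the covering instance and the integer $T$ from Lemma 2.1. Choose an integer $\sigma\ge s$, polynomially bounded in the input length, with $|T|\le2^\sigma$. We also require $\sigma$ to exceed an absolute constant specified below. Set
$$D=\sigma^4,\qquad K=36D^3(s+1)^2,\qquad y=s(7n+1),\qquad G=K(y+1),$$
$$a=2K(m+2)+1,\qquad b=(3D+1)G+1,\qquad\beta=b-y-1.$$
Since $K$ and $G$ are even, $a$ and $b$ are odd. Moreover $N=a+b$ is bounded by a fixed power of $\sigma$.

For the rest of this section, the posets $R(M,q)$ have type $(a-2,b+2)$, and $M_0=\beta+3$. As $b+2=M_0+y$, Proposition 2.3 applies. Its integers $z_{vq}$ have $O(\sigma^3\log\sigma)$ bits. Hence $|z_{vq}|\le2^D\le L$ once $\sigma$ exceeds an absolute constant.

Apply Lemma 3.1 to each $z_{vq}$, and concatenate the resulting lists. Pad the result to length $K$ with copies of $(0,0,0,3D)$. We obtain quadruples $(v_c,q_c,\varepsilon_c,j_c)$, $1\le c\le K$, such that for every $(v,q)$,
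$$\sum_{c:\,(v_c,q_c)=(v,q)}\varepsilon_c=0,\qquad \sum_{c:\,(v_c,q_c)=(v,q)}\frac{\varepsilon_c}{j_c}=\frac{z_{vq}}L.\tag{3}$$

Define a bipartite poset $B$ of type $(a,b)$ as follows. For each $c$ there is a *cell*. Its bottoms are $x_c$, $h_c$ and $m$ set bottoms, and its tops are $t_c$ and $y$ *inner tops*. Outside the cells there are $K(m+2)+1$ further bottoms and $3DG+1$ further tops $p_1,p_2,\dots$. Every bottom lies below every top, with the following exceptions for each $c$.

**(a)** Neither $x_c$ nor $h_c$ lies below an inner top of cell $c$, and $h_c$ does not lie below $t_c$.

**(b)** The set bottoms and inner tops of cell $c$ are related as follows. For each $u\in U$, there are $q_c$ inner tops above just those set bottoms whose sets contain $u$. Another $v_c$ inner tops lie above all the set bottoms. The remaining inner tops lie above none of them.

**(c)** The bottom $h_c$ does not lie below $p_i$ for $i>(j_c-1)G+y$.

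Rule (b) can be carried out because $v_c+7nq_c\le y$. There are $\beta$ tops outside cell $c$. The number of them lying above $h_c$ is
$$(K-1)(y+1)+(j_c-1)G+y=j_cG-1.\tag{4}$$
The elements $x_c,t_c$ satisfy the hypothesis of Proposition 1.3, so the numbers $W_c$ are defined.

**3.2 Proposition.** *There is a number $w(v,q)$, independent of $c$ and $j_c$, such that*
$$W_c=w(v_c,q_c)+\frac{e(R(M_0+v_c,q_c))}{(\beta+2)(\beta+3)\,G\,j_c}.$$

**Proof.** Let $\Pi$ be the poset generated by the relations of $B_{\{c\}}$ and $t_c<x_c$, so that $W_c=e(\Pi)$. By [11], $e(\Pi)/N!$ is the volume of the set of order-preserving maps $\Pi\to[0,1]$.

Let $A$ consist of the $a-2$ bottoms other than $x_c$ and $h_c$. In $\Pi$ we have
$$A<t_c<x_c<\text{every top outside cell }c.$$
Consequently all relations between $A$ and the tops outside cell $c$ are implied by these. In particular, the exceptions made for other cells have no effect.

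Let $\mathbf u\in[0,1]^A$ be the coordinates of the elements of $A$, and let $\mu=\max\mathbf u$. Integrating out the inner tops of cell $c$ gives the factor
$$g(\mathbf u)=\prod_{p}\Bigl(1-\max_{z<p}u_z\Bigr),$$
where $p$ runs over those inner tops. Every element of $A$ outside cell $c$ lies below all of them. So, up to renaming the variables, $g$ depends only on $(v_c,q_c)$.

Let $t$ and $x$ be the coordinates of $t_c$ and $x_c$. The $\beta$ outside tops range independently over $[x,1]$. By (4), the coordinate of $h_c$ ranges from 0 to the minimum of $d-1$ of them, where $d=j_cG$. The mean of this minimum is $x+(1-x)/d$. Hence
$$\frac{W_c}{N!}=\int_{[0,1]^A}g(\mathbf u)\int_\mu^1\int_t^1(1-x)^\beta\Bigl(x+\frac{1-x}d\Bigr)\,dx\,dt\,d\mathbf u.$$

The summand $x$ contributes a quantity depending only on $(v_c,q_c)$, which we call $w(v_c,q_c)/N!$. The other summand contributes
$$\frac1{d(\beta+2)(\beta+3)}\int_{[0,1]^A}g(\mathbf u)(1-\mu)^{\beta+3}\,d\mathbf u.$$
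The last integral is the volume associated with the bipartite poset formed by $A$, the inner tops of cell $c$, and $\beta+3$ new universal tops. This poset is $R(M_0+v_c,q_c)$, which also has $N$ elements. The formula follows. $\Box$

**Proof of Theorem 1.1.** Let
$$P=B_{\{c\,:\,\varepsilon_c=1\}},\qquad Q=B_{\{c\,:\,\varepsilon_c=-1\}}.$$
By Proposition 1.3, $e(P)-e(Q)=\sum_c\varepsilon_cW_c$. Substitute the formula of Proposition 3.2. The terms $w(v,q)$ cancel by the first equation of (3). The second equation, followed by (1), gives
$$
\begin{aligned}
e(P)-e(Q)&=\frac1{(\beta+2)(\beta+3)GL}\sum_{v,q}z_{vq}\,e(R(M_0+v,q))\\
&=\frac{\Lambda\,(a-m-2)!\,(b+2)!}{(\beta+2)(\beta+3)GL}\,(\chi-T).
\end{aligned}
$$
Since $\chi-T=F(\xi)$, the last fraction is the required $\kappa$. All steps take polynomial time.

Finally, the $(a+1)/2$ bottoms outside the cells are universal in both posets. Since $j_c>2D$, the tops $p_1,\dots,p_{2DG}$ are universal as well, and $2DG\ge(b+1)/2$. $\Box$

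**Note.** We do not need to compute $e(B)$ or the numbers $w(v,q)$, and the proof does not control $e(P)$ itself. The conjecture of Chan and Pak that every large integer is $e(P)$ for some $P$ of height two is not settled here.

## 4. Dominos.

Fix a reference ordering of the elements of a poset $S$. Its *imbalance* $I(S)$ is the sum of the signs of its linear extensions. Changing the reference ordering can only change the sign of $I(S)$, and $S$ is sign-balanced exactly when $I(S)=0$.

Suppose $|S|$ is even. Call a linear extension a *domino extension* if the elements in positions $2i-1$ and $2i$ are comparable for every $i$. We call these pairs its *dominos*. The following lemma is due in various forms to Ruskey [8], Stachowiak [10], White [14] and Stanley [12, Cor. 4.2]; see also [9].

**4.1 Lemma.** *The imbalance $I(S)$ is the sum of the signs of the domino extensions. Two domino extensions with the same set of dominos have the same sign.*

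**Proof.** In any other linear extension, find the first $i$ for which positions $2i-1$ and $2i$ hold incomparable elements, and exchange them. This is a sign-reversing involution. For the second assertion, note that permuting blocks of length two is an even permutation. $\Box$

Stachowiak [10] replaced each element of a poset by a domino to turn a number of linear extensions into an imbalance. We apply this doubling to two posets at once, and add four elements that perform a subtraction.

**4.2 Proposition.** *Let $P,Q$ be bipartite posets of type $(2a_0+1,2b_0+1)$, each with at least $a_0+1$ universal bottoms and at least $b_0+1$ universal tops. One can construct in polynomial time a poset $S$ of height three such that*
$$|I(S)|=\frac{|e(P)-e(Q)|}{(a_0+1)(b_0+1)}.$$

**Proof.** Remove $a_0+1$ universal bottoms and $b_0+1$ universal tops from each poset. This leaves disjoint bipartite posets $P_0,Q_0$ of type $(a_0,b_0)$. The elements of $S$ are $g_0,l,r,g_1$, together with two elements $z^0,z^1$ for each $z\in P_0\cup Q_0$. The order is generated by the following relations:

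- $z^0<w^1$ whenever $z\le w$ in $P_0$ or in $Q_0$;
- $g_0<l<g_1$ and $g_0<r<g_1$;
- $z^0<r$ and $l<w^1$ for every bottom $z$ and every top $w$ of $P_0$;
- $z^0<l$ and $r<w^1$ for every bottom $z$ and every top $w$ of $Q_0$.

Every relation goes upward among the three levels consisting of $g_0$ and the $z^0$, then $l$ and $r$, then $g_1$ and the $z^1$. So $S$ has height three.

If $z$ is a bottom, then $z^1$ is comparable only with $z^0$. If $z$ is a top, then $z^0$ is comparable only with $z^1$. Hence every domino extension contains all the dominos $\{z^0,z^1\}$. The remaining two dominos are either $\{g_0,l\},\{r,g_1\}$ or $\{g_0,r\},\{l,g_1\}$. These two sets of dominos differ by the transposition of $l$ and $r$, so they carry opposite signs.

Consider the first case. Write $d_0=\{g_0,l\}$ and $d_1=\{r,g_1\}$, and identify $\{z^0,z^1\}$ with $z$. The domino extensions correspond to the orderings of the dominos that respect $P_0$ and satisfy
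$$\text{bottoms of }Q_0<d_0<d_1<\text{tops of }Q_0,$$
$$\text{bottoms of }P_0<d_1,\qquad d_0<\text{tops of }P_0.$$
The relations of $Q_0$ follow from these.

Identify $d_0$ and the bottoms of $Q_0$ with the $a_0+1$ bottoms removed from $P$. Likewise identify $d_1$ and the tops of $Q_0$ with the $b_0+1$ tops removed from $P$. The orderings above are then precisely the linear extensions of $P$ in which $d_0$ is the last of the removed bottoms and $d_1$ is the first of the removed tops. By symmetry, there are $e(P)/((a_0+1)(b_0+1))$ of them.

In the same way, the second case gives $e(Q)/((a_0+1)(b_0+1))$ domino extensions. The proof now follows from Lemma 4.1. $\Box$

**4.3 Theorem.** *Deciding whether a poset of height three is sign-balanced is $\mathrm{C_=P}$-complete.*

**Proof.** The imbalance is a GapP function, so the problem is in $\mathrm{C_=P}$. The posets of Theorem 1.1 satisfy the hypotheses of Proposition 4.2. The resulting poset $S$ is sign-balanced if and only if $F(\xi)=0$. $\Box$

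By Soukup's algorithm [9], "three" cannot be replaced by "two" unless $\mathrm P=\mathrm{C_=P}$.

**4.4 Corollary.** *Unless PH collapses, no #P function of posets of height three vanishes exactly on the sign-balanced ones. In particular, under the same assumption neither $|I(S)|$ nor $I(S)^2$ is in #P.*

**Proof.** The zero set of a #P function is in coNP. Such a function would therefore give $\mathrm{C_=P}\subseteq\mathrm{coNP}$ by Theorem 4.3, and PH would collapse as in the proof of Corollary 1.2. $\Box$

## References

[1] M. Arenas, M. A. Schild and B. Subercaseaux, Hardness of counting orderings: taking gadget amplification to the limit, arXiv:2606.29157.

[2] G. Brightwell and P. Winkler, Counting linear extensions, *Order* **8** (1991), 225–242.

[3] S. H. Chan and I. Pak, Computational complexity of counting coincidences, arXiv:2308.10214.

[4] S. Dittmer and I. Pak, Counting linear extensions of restricted posets, *Electron. J. Combin.* **27** (2020), P4.48.

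[5] S. Fenner, L. Fortnow and S. Kurtz, Gap-definable counting classes, *J. Comput. System Sci.* **48** (1994), 116–148.

[6] D. E. Knuth, *The Art of Computer Programming*, vol. 3, second ed., Addison-Wesley, 1998.

[7] M. Nair, On Chebyshev-type inequalities for primes, *Amer. Math. Monthly* **89** (1982), 126–129.

[8] F. Ruskey, Generating linear extensions of posets by transpositions, *J. Combin. Theory Ser. B* **54** (1992), 77–101.

[9] D. Soukup, Complexity of sign imbalance, parity of linear extensions, and height 2 posets, arXiv:2311.02203.

[10] G. Stachowiak, Finding parity difference by involutions, *Discrete Math.* **163** (1997), 139–151.

[11] R. P. Stanley, Two poset polytopes, *Discrete Comput. Geom.* **1** (1986), 9–23.

[12] R. P. Stanley, Some remarks on sign-balanced and maj-balanced posets, *Adv. in Appl. Math.* **34** (2005), 880–902.

[13] S. Toda, PP is as hard as the polynomial-time hierarchy, *SIAM J. Comput.* **20** (1991), 865–877.

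[14] D. E. White, Sign-balanced posets, *J. Combin. Theory Ser. A* **95** (2001), 1–38.
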